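# Sample Path Large Deviations for Evolutionary Game Dynamics with Vanishing Switch Probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sandholm and Staudigl proved a sample path large deviation principle for evolutionary game dynamics whose switch probabilities are Lipschitz continuous and bounded away from zero. We allow arbitrary continuous switch probabilities, with no restriction on where they vanish. The principle holds, with the same rate function, whenever the finite-population probabilities are bounded below by a power of the limiting probabilities at nearby states. In particular, it holds for every Hölder continuous protocol if mutations vanish at most polynomially fast in the population size. This threshold is exact, and we find its analogue for every concave modulus of continuity. When no lower bound is imposed, we determine the best possible upper and lower large deviation bounds. For the standard mutation-free protocols, these agree for all but countably many values of a switching cost.

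## 1. Introduction

A stochastic model of evolution in games has three ingredients: a population of $N$ agents, a game, and a revision protocol giving the probabilities with which agents switch actions. The distribution of actions is then a Markov chain on a grid in the simplex. When $N$ is large, this chain ordinarily stays near a solution of its mean dynamic. Equilibrium breaks down on the rare occasions when it does not, and the likelihood of these is measured by a sample path large deviation principle (LDP).

Sandholm and Staudigl (2018), henceforth SS, prove an LDP when the limiting switch probabilities are Lipschitz continuous and bounded away from zero. The second assumption suits logit choice, but it excludes several of the basic protocols of the theory. Under the protocols of Smith (1984), Brown and von Neumann (1950), and Schlag (1998), an agent switches only when a payoff comparison is favorable, so switch probabilities vanish on open sets. The assumption also excludes these protocols when they are perturbed by mutations that become rare as $N$ grows.

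Vanishing rates have been studied mainly for continuous-time jump processes. Upper bounds hold very generally (Dupuis, Ellis, and Weiss (1991)), and the difficulty is the lower bound. Shwartz and Weiss (2005) and Dupuis, Ramanan, and Wu (2016) treat rates that vanish at the boundary of the state space, and Patterson and Renger (2019) do so using random initial conditions. Two papers are closest to this one. Kraaij (2021) dispenses with Lipschitz continuity and irreducibility in time-homogeneous models, but requires each individual switch rate to be either identically zero or bounded away from zero. Agazzi, Andreis, Patterson, and Renger (2022) allow all rates to vanish together. They assume Lipschitz continuity, local monotonicity, and escape directions leading from the degenerate set into the region where all rates are positive. Under Smith's protocol that region is empty. In one dimension, Franchini (2017) treats two-color urns whose urn functions may take the values 0 and 1.

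We make no assumption about the zero sets of the switch probabilities. As Shwartz and Weiss (2005) and Agazzi et al. (2022) point out, positivity cannot simply be deleted, because the process may become stuck. Our results describe what can replace it.

Theorem 3.3 proves the LDP under a single inequality comparing the finite-population switch probabilities with their limits. It contains the theorem of SS. Theorems 3.4 and 3.5 concern rare mutations. Mutation rates $\varepsilon_N$ yield the LDP for every protocol with modulus of continuity $\omega$ if and only if $\varepsilon_N$ is eventually at least a fixed power of $\omega(1/N)$. For Lipschitz protocols the threshold is therefore polynomial: subexponential decay is not enough. Theorem 3.6 drops all lower bounds and identifies the two extreme rate functions that can arise. Theorem 4.1 shows that they coincide for the protocols named above, except at countably many switching costs.

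Following Patterson and Renger (2019) and Kraaij (2021), we keep track of the number of switches between each pair of actions. Our upper bound is proved by the standard martingale argument. For the lower bound, we cannot move the target path into a nondegenerate region, since there may be none. Instead we view the path as a flow in a network and round it to an integer flow, using the theorem of Hoffman and Kruskal (1956) and the familiar device of unbiased random rounding. We then count rearrangements of the resulting history by the method of types.

## 2. The Model

### 2.1 Population processes

Let $\mathcal A=\{1,\dots,n\}$ be the set of actions, $X$ the simplex in $\mathbb R^n$, and $\mathcal X^N=X\cap\frac1N\mathbb Z^n$. We write $|\cdot|$ for the $\ell^1$ norm of a vector or matrix, and $\|\cdot\|$ for its supremum over a fixed time interval $[0,T]$.

In each period one of the $N$ agents is drawn uniformly at random. If the state is $y$ and he plays $i$, he chooses $j$ with probability $\sigma^N_{ij}(y)$, where $\sigma^N(y)$ is a stochastic matrix. We call the pair $(i,j)$ a *move*, allowing $i=j$. This move has probability $p^N_{ij}(y)=y_i\sigma^N_{ij}(y)$ and changes the state by $(e_j-e_i)/N$.

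The resulting chain $\{X^N_k\}$ starts at $x^N\in\mathcal X^N$. Periods last $1/N$ units of time, and $\hat X^N$ is the piecewise affine interpolation of the chain. Our standing assumption is that there is a continuous map $\sigma$ from $X$ to the stochastic matrices such that
$$
\Delta_N:=\max_{y\in\mathcal X^N}\max_{i,j}|\sigma^N_{ij}(y)-\sigma_{ij}(y)|\to0,\qquad\text{and that}\qquad x^N\to x. \tag{A}
$$
We write $p_{ij}(y)=y_i\sigma_{ij}(y)$ and
$$
r_N=\tfrac1N+|x^N-x|,\qquad \omega_\sigma(d)=\max_{i,j}\max_{|y-z|\le d}|\sigma_{ij}(y)-\sigma_{ij}(z)|.
$$
Since $X$ is convex, $\omega_\sigma$ is subadditive.

### 2.2 Revision protocols

Many protocols take the form
$$
\sigma_{ij}(y)=\mu_{ij}(y)\,\rho_{ij}\big(g_{ij}(y)-s\big)\quad(j\ne i),\qquad \sigma_{ii}(y)=1-\sum_{j\ne i}\sigma_{ij}(y)>0. \tag{1}
$$
Here the *gain* $g_{ij}$ is continuous and $s$ is a *switching cost*. The function $\rho_{ij}:\mathbb R\to\mathbb R_+$ is continuous, nondecreasing, and positive exactly on $(0,\infty)$. The factor $\mu_{ij}(y)$ is either $1$ or, under imitation, $y_j$.

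*Example 2.1.* Let $F:X\to\mathbb R^n$ be a continuous payoff function, let $s=0$, and let $\rho_{ij}(u)=\kappa[u]_+$ with $\kappa>0$ small. *Smith's protocol* has $\mu_{ij}=1$ and $g_{ij}=F_j-F_i$. *Pairwise proportional imitation* has the same gains and $\mu_{ij}(y)=y_j$. The *Brown–von Neumann–Nash (BNN) protocol* has $\mu_{ij}=1$ and $g_{ij}(y)=F_j(y)-y\cdot F(y)$. ◆

*Example 2.2.* Adding *mutations* at rate $\varepsilon_N\to0$ to a protocol $\sigma$ gives
$$
\sigma^N_{ij}=(1-\varepsilon_N)\,\sigma_{ij}+\varepsilon_N/n. \tag{2}
$$
The limit is $\sigma$ itself, with all of its zeros. ◆

## 3. Sample Path Large Deviations

### 3.1 Fluxes and path costs

Let $\mathcal P$ be the set of probability distributions on $\mathcal A^2$. For a matrix $w$, put $Dw=\sum_{i,j}w_{ij}(e_j-e_i)$. Relative entropy is $R(w\|p)=\sum w_{ij}\log(w_{ij}/p_{ij})$, where terms with $w_{ij}=0$ vanish. The Cramér transform of the increment distribution at $y$ has the standard representation (Dembo and Zeitouni (1998), Section 2.1.2)
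$$
L(y,z)=\sup_{u\in\mathbb R^n}\Big(u\cdot z-\log\sum_{i,j}p_{ij}(y)e^{u_j-u_i}\Big)=\min\{R(w\|p(y)):w\in\mathcal P,\ Dw=z\}. \tag{3}
$$

Let $\mathcal C$ be the space of continuous paths $[0,T]\to X$. The path cost of SS is
$$
c(\phi)=\int_0^TL(\phi_t,\dot\phi_t)\,dt
$$
if $\phi$ is absolutely continuous with $\phi_0=x$, and $c(\phi)=\infty$ otherwise.

A *flux* is a function $W_t=\int_0^tw_\tau\,d\tau$ on $[0,T]$ with $w_\tau\in\mathcal P$. Fluxes are 1-Lipschitz and satisfy $|W_t|=t$. They form a compact space $\mathcal W$ under $\|\cdot\|$. A flux determines the path $\phi^W=x+DW$, and its cost is
$$
J(W)=\int_0^TR\big(w_t\,\|\,p(\phi^W_t)\big)\,dt
$$
if $\phi^W$ stays in $X$, and $J(W)=\infty$ otherwise.

The *empirical flux* $W^N$ is the flux whose derivative during each period is the point mass at that period's move. Thus $\hat X^N=x^N+DW^N$.

**Lemma 3.1.** *The functions $J$ and $c$ have compact lower level sets, and $c(\phi)=\min\{J(W):\phi^W=\phi\}$, where $\min\emptyset=\infty$.*

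Given a lower semicontinuous $I:\mathcal C\to[0,\infty]$, the *upper bound* and *lower bound* with rate $I$ are the statements
$$
\limsup_{N\to\infty}\tfrac1N\log\mathbb P(\hat X^N\in\Phi)\le-\inf_\Phi I\quad\text{for all closed }\Phi\subseteq\mathcal C,
$$
$$
\liminf_{N\to\infty}\tfrac1N\log\mathbb P(\hat X^N\in\Phi)\ge-\inf_\Phi I\quad\text{for all open }\Phi\subseteq\mathcal C.
$$
Together they form the LDP with rate $I$. Assumption (A) alone does not give the LDP with rate $c$.

*Example 3.2.* Let $n=2$ and $u=y_2$. Take $\sigma_{12}=[u-\frac12]_+$ and $\sigma_{21}=[\frac12-u]_+$, which is Smith's protocol in a coordination game. Let $x=(\frac12,\frac12)$. Resting at $x$ until time $T-\theta$ and then making only the move $(1,2)$ costs $-\int_0^\theta\log(t(\frac12-t))\,dt$. Hence $c$ has infimum zero on the open set $\{u_T>\frac12\}$. But if $\sigma^N=\sigma$, $N$ is even, and $x^N=x$, the chain never moves. ◆

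### 3.2 A large deviation principle without positivity

For $C\ge1$ and $z\in X$, let
$$
U^N_C(z)=\{y\in\mathcal X^N:\ |y-z|\le Cr_N,\ \text{ and }\ y_k\ge z_k/C\text{ for all }k\in\operatorname{supp}(x^N)\}.
$$
We say that the *power bound* holds if for every $C\ge1$ there is a $K\ge1$ such that, for all large $N$,
$$
\sigma^N_{ij}(y)\ge\big(\tfrac12\sigma_{ij}(z)\big)^K\qquad\text{for all }i,j\in\mathcal A,\ z\in X,\ y\in U^N_C(z). \tag{P}
$$

**Theorem 3.3.** *Assume (A) and the power bound. Then $\hat X^N$ satisfies the LDP with rate $c$, and $W^N$ satisfies the LDP with rate $J$.*

If each $\sigma_{ij}$ is either everywhere positive or identically zero, then (A) implies (P) with $K=1$. This case includes the theorem of SS and the discrete-time counterpart of Kraaij's setting. In general, (P) concerns only how $\sigma$ is approximated, and does not restrict its zero sets.

### 3.3 Vanishing mutations

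**Theorem 3.4.** *Assume (A). Suppose that all entries of $\sigma^N$ are at least $\varsigma_N>0$ on $\mathcal X^N$, and that*

1. *$\varsigma_N\ge(\Delta_N+\omega_\sigma(1/N))^{K}$ for some $K\ge1$ and all large $N$;*
2. *$r_N\log\varsigma_N\to0$.*

*Then the conclusions of Theorem 3.3 hold.*

The lower bound $\varsigma_N$ may thus vanish as fast as any power of the discretization error. For the mutation model (2), this is the exact range.

**Theorem 3.5.** *Let $\omega:\mathbb R_+\to\mathbb R_+$ be continuous, concave, and increasing, with $\omega(0)=0$. Let $\varepsilon_N\in[0,1]$ tend to zero, and consider model (2).*

*(i) Suppose that $\varepsilon_N\ge\omega(1/N)^K$ for some $K\geq 1$ and all large $N$. Then the LDP with rate $c$ holds for every $\sigma$ with $\omega_\sigma=O(\omega)$ and all initial conditions with $|x^N-x|\log\varepsilon_N\to0$.*

*(ii) Otherwise there is a two-action protocol $\sigma$ with $\omega_\sigma\le\omega$ such that the processes started at $x^N=e_1$ satisfy no LDP on $[0,1]$, with any rate function.*

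For Lipschitz or Hölder protocols, the condition in (i) says that $\varepsilon_N\ge N^{-K}$ for some $K$.

The restriction on initial conditions is also exact. Add mutations to Example 3.2, and start at $u=(\lfloor N/2\rfloor-d_N)/N$ with $0\le d_N=o(N)$. The event $\{u_T>\frac12\}$ requires $d_N$ mutations, so its probability is at most
$$
\binom{\lceil NT\rceil}{d_N}\varepsilon_N^{d_N}=e^{o(N)}\varepsilon_N^{d_N}.
$$
The lower bound with rate $c$ therefore fails unless $(d_N/N)\log\varepsilon_N\to0$.

### 3.4 Arbitrary finite-population effects

We now assume only (A). Call a flux *robust* if its path stays in $X$ and there is a $\gamma>0$ such that, for almost all $t$ and all $i,j$,
$$
w_{ij}(t)>0\ \Longrightarrow\ \sigma_{ij}(\phi^W_t)\ge\gamma.
$$
Define
$$
c^+(\phi)=\sup_{\delta>0}\ \inf\{J(W):W\text{ robust},\ \|\phi^W-\phi\|<\delta\}.
$$
This function depends only on $\sigma$, $x$, and $T$. It is lower semicontinuous, and $c^+\ge c$ by Lemma 3.1. For open $\Phi$,
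$$
\inf_\Phi c^+=\inf\{J(W):W\text{ robust},\ \phi^W\in\Phi\}. \tag{4}
$$

**Theorem 3.6.** *Fix a continuous $\sigma$ and initial conditions $x^N\to x$.*

*(i) For every sequence $\sigma^N$ satisfying (A), the upper bound holds with rate $c$ and the lower bound holds with rate $c^+$.*

*(ii) For one such sequence the LDP holds with rate $c$, and for another it holds with rate $c^+$.*

*(iii) An LDP holds for every such sequence if and only if $c^+=c$.*

## 4. Applications

### 4.1 Imitation and payoff comparisons

Consider any protocol from Example 2.1 in a game with Lipschitz payoffs. Allow finite-population payoff corrections of order $1/N$, and add mutations at a rate $\varepsilon_N\to0$ with $\varepsilon_N\ge N^{-K}$. Then $\Delta_N+\omega_\sigma(1/N)=O(1/N+\varepsilon_N)$. Theorem 3.4 gives the LDP from every $x$, provided that $|x^N-x|=o(1/\log N)$.

Theorem 3.3 also applies without mutations. Suppose that each $x^N$ has full support, although $x$ need not. Let $\sigma^N_{ij}=\mu_{ij}f^N_{ij}$, where $\mu_{ij}$ is a polynomial with nonnegative coefficients and $f^N_{ij}$ converges uniformly to a positive continuous function. This class includes the frequency-dependent Moran process. For $y\in U^N_C(z)$ we have $\mu_{ij}(y)\ge C^{-\deg\mu_{ij}}\mu_{ij}(z)$, so (P) holds. One may also take $\mu_{ij}(y)=\exp(-y_j^{-\alpha})$ for any $\alpha>0$, since then $\mu_{ij}(y)\ge\mu_{ij}(z)^{C^\alpha}$.

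### 4.2 Switching costs

The next result requires no mutations, no rates of convergence, and no regularity beyond continuity.

**Theorem 4.1.** *Consider the protocols (1), with $s$ ranging over an open interval on which the diagonal entries are positive. Fix $T$ and $x$, with $x$ interior if imitation is used. Then $c^+=c$ for all but countably many $s$. For each remaining $s$, the LDP with rate $c$ holds under (A) alone.*

One might hope to keep $s=0$ and perturb the game or the initial state instead. This is not possible in general.

**Proposition 4.2.** *For the BNN protocol and any $T>0$, there is a nonempty open set of pairs $(A,x)\in\mathbb R^{3\times3}\times X$ such that $c^+\ne c$ in the game $F(y)=Ay$ with initial state $x$.*

### 4.3 Poisson clocks

The results carry over to continuous time, the setting of most of the work cited in the introduction.

**Corollary 4.3.** *Let $\Pi$ be a unit-rate Poisson process independent of the chain. Under the hypotheses of Theorem 3.3 or 3.4, the processes $\{X^N_{\Pi(Nt)}\}_{t\le T}$ satisfy the LDP in Skorokhod space with rate*
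$$
\phi\mapsto\inf_v\int_0^T\sum_{i,j}\Big(v_{ij}(t)\log\frac{v_{ij}(t)}{p_{ij}(\phi_t)}-v_{ij}(t)+p_{ij}(\phi_t)\Big)dt,
$$
*where the infimum is over integrable $v\ge0$ with $\phi_t=x+\int_0^tDv$.*

### 4.4 Discussion

Continuity of $\sigma$ cannot be dropped, even under positivity. Let $n=2$. Suppose agents choose action 2 with probability $.9$, except at $u=\frac12$, where they keep their current action with probability $.9$. Start at $u=\lceil N/2\rceil/N$. For odd $N$ the exceptional state is never visited, and by (3) the constant path has cost $-T\log .8$. For even $N$ this path has probability $(.9)^{\lceil NT\rceil}$. So no LDP holds.

Some questions remain. If $c^+\neq c$ and a given sequence $\sigma^N$ satisfies the hypotheses of neither Theorem 3.3 nor Theorem 3.4, we obtain only the bounds of Theorem 3.6(i). Also, our rounding argument uses the fact that agents switch one at a time. It does not cover the more general jumps allowed by Dupuis et al. (2016) and Agazzi et al. (2022).

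## 5. Analysis

We first prove the upper bound, which needs only (A). We then state a local lower bound, Proposition 5.2, and derive the positive results of Section 3 from it. That proposition is proved in Section 6, and the counterexample for Theorem 3.5 is built in Section 7.

### 5.1 The upper bound

**Proposition 5.1.** *Under (A), $J$ is lower semicontinuous and $W^N$ satisfies the upper bound with rate $J$.*

*Proof.* Extend $p$ to $\mathbb R^n$ by composing it with the projection onto $X$. Let $H(y,u)=\log\sum p_{ij}(y)e^{u_{ij}}$, and define $H^N$ from $p^N$ in the same way. For bounded measurable $u:[0,T]\to\mathbb R^{n\times n}$, set
$$
\Lambda_u(W)=\int_0^T\big(u_t\cdot w_t-H(\phi^W_t,u_t)\big)\,dt.
$$
If $u$ is a step function, then $\Lambda_u$ is continuous on $\mathcal W$.

We claim that on the closed set $\mathcal W_x$ of fluxes whose paths stay in $X$, $J$ is the supremum of $\Lambda_u$ over step functions. Jensen's inequality gives $\Lambda_u\le J$.

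For the converse, let $u^k_{ij}$ be $\log(w_{ij}/p_{ij}(\phi^W))$ truncated to $[-k,k]$, with value $-k$ where $w_{ij}=0$. Then $p_{ij}e^{u^k_{ij}}\le w_{ij}+p_{ij}e^{-k}$, so $H(\phi^W,u^k)\le e^{-k}$. Also
$$
u^k\cdot w\ge\sum w_{ij}\min\{k,\log(w_{ij}/p_{ij})\}.
$$
The right side is at least $-1$ and increases to $R(w\|p)$. Hence $\Lambda_{u^k}(W)\to J(W)$. Each $u^k$ is a bounded almost everywhere limit of step functions, so the claim follows. In particular, $J$ is lower semicontinuous.

Now fix a step function $u$, and let $\xi_{k+1}$ be the move in period $k+1$. The random variable
$$
\exp\sum_{k<\lfloor NT\rfloor}\big(u_{k/N}(\xi_{k+1})-H^N(X^N_k,u_{k/N})\big)
$$
has mean one. By (A), its exponent is $N\Lambda_u(W^N)+o(N)$, uniformly over realizations. Therefore $\mathbb P(\Lambda_u(W^N)>a)\le e^{-Na+o(N)}$.

Let $\Gamma\subseteq\mathcal W$ be closed, and let $a<\inf_\Gamma J$. Each flux in $\Gamma\cap\mathcal W_x$ lies in an open set $\{\Lambda_u>a\}$. Each flux outside $\mathcal W_x$ has a neighborhood that $W^N$ avoids for large $N$. Finitely many of these sets cover the compact set $\Gamma$, which proves the bound. ∎

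*Proof of Lemma 3.1.* By (3), $J(W)\ge c(\phi^W)$. If $c(\phi)<\infty$, strict convexity gives, for almost every $t$, a unique minimizer $w_t$ in (3) at $(\phi_t,\dot\phi_t)$. The map $t\mapsto w_t$ has a Borel graph and so is measurable. It defines a flux with path $\phi$ and cost $c(\phi)$.

The level sets of $J$ are compact by Proposition 5.1, and those of $c$ are their continuous images. ∎

To pass to paths, note that $\|\hat X^N-\phi^{W^N}\|=|x^N-x|\to0$. If $\Phi$ is closed and $\delta>0$, then for large $N$ the event $\{\hat X^N\in\Phi\}$ implies that $W^N$ lies in
$$
\Gamma_\delta=\{W:\operatorname{dist}(\phi^W,\Phi)\le\delta\}.
$$
By compactness and lower semicontinuity, $\inf_{\Gamma_\delta}J\uparrow\inf_\Phi c$ as $\delta\downarrow0$. Thus (A) implies the upper bound for $\hat X^N$ with rate $c$.

### 5.2 The lower bound

**Proposition 5.2.** *Assume (A), and let $J(W)<\infty$. Suppose that the power bound holds or that $W$ is robust. Then for every $\delta>0$,*
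$$
\liminf_{N\to\infty}\tfrac1N\log\mathbb P(\|W^N-W\|<\delta)\ge-J(W). \tag{5}
$$

Since $\|\hat X^N-\phi^W\|\le|x^N-x|+2\|W^N-W\|$, inequality (5) gives the same bound for $\mathbb P(\hat X^N\in\Phi)$ whenever $\Phi$ is open and contains $\phi^W$. Together with Lemma 3.1 and Section 5.1, this proves Theorem 3.3. Together with (4), it proves Theorem 3.6(i).

*Proof of Theorem 3.4.* It suffices to prove (5) for every $W$ of finite cost. Write $\delta_N=\Delta_N+\omega_\sigma(1/N)$.

Suppose first that $|x^N-x|\le n/N$. Given $C$, subadditivity of $\omega_\sigma$ provides a constant $C'$ with
$$
|\sigma^N_{ij}(y)-\sigma_{ij}(z)|\le C'\delta_N\quad\text{for }y\in U^N_C(z).
$$
If $\frac12\sigma_{ij}(z)\ge C'\delta_N$, then $\sigma^N_{ij}(y)\ge\frac12\sigma_{ij}(z)$. Otherwise $\frac12\sigma_{ij}(z)\le\delta_N^{1/2}$ for large $N$, and so
$$
\sigma^N_{ij}(y)\ge\delta_N^K\ge\big(\tfrac12\sigma_{ij}(z)\big)^{2K}.
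$$
Thus the power bound holds, and (5) follows.

In general, choose $\tilde x^N\in\mathcal X^N$ with $|\tilde x^N-x|\le n/N$. To go from $x^N$ to $\tilde x^N$, it is enough that $k_N=\frac N2|x^N-\tilde x^N|\le nNr_N$ designated agents each make one designated switch, in any order. The probability that this occurs in the first $k_N$ periods is at least
$$
k_N!\,(\varsigma_N/N)^{k_N}\ge\big(\varsigma_Nk_N/(eN)\big)^{k_N}=e^{-o(N)},
$$
by the second hypothesis. Prefixing these periods to a history changes its flux by at most $2k_N/N\to0$. The Markov property and the first case now give (5). ∎

*Proof of Theorem 3.5(i).* Take $\varsigma_N=\varepsilon_N/n$. We have $\delta_N\le\varepsilon_N+O(\omega(1/N))=O(\varepsilon_N^{1/K})$, so $\delta_N^{2K}\le\varsigma_N$ for large $N$. Concavity gives $\omega(1/N)\ge\omega(1)/N$, so $|\log\varepsilon_N|=O(\log N)$. With the assumption on $x^N$, this yields $r_N\log\varsigma_N\to0$. Theorem 3.4 applies. ∎

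### 5.3 The extreme rate functions

*Proof of Theorem 3.6(ii) and (iii).* To obtain the rate $c$, use (2) with $\varepsilon_N=\min\{1,r_N+\omega_\sigma(1/N)\}$. For large $N$,
$$
\delta_N^2\le4\varepsilon_N^2\le\varepsilon_N/n\qquad\text{and}\qquad r_N\log(n/\varepsilon_N)\le r_N\log(n/r_N)\to0.
$$
So Theorem 3.4 applies.

To obtain the rate $c^+$, define for $k>n$
$$
\sigma^{(k)}_{ij}=\frac{[\sigma_{ij}-1/k]_+}{\sum_l[\sigma_{il}-1/k]_+}.
$$
The denominator is at least $1-n/k$. Hence these protocols are continuous, converge uniformly to $\sigma$, and satisfy $\sigma^{(k)}\le\sigma/(1-n/k)$.

Let $J^{(k)}$ and $c^{(k)}$ be the corresponding costs, and let $\theta_k=-T\log(1-n/k)$. A flux with $J^{(k)}(W)<\infty$ is robust for $\sigma$ and satisfies $J(W)\le J^{(k)}(W)+\theta_k$. Therefore $c^{(k)}\ge c^+-\theta_k$.

List as $\Phi_1,\Phi_2,\dots$ the closed balls with rational radii and centers in a countable dense subset of $\mathcal C$. By the upper bound for the fixed protocol $\sigma^{(k)}$, there are increasing integers $N_k$ such that, under this protocol,
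$$
\tfrac1N\log\mathbb P(\hat X^N\in\Phi_l)\le-\min\{k,\inf_{\Phi_l}c^+\}+\theta_k+\tfrac1k\qquad(N\ge N_k,\ l\le k).
$$
Set $\sigma^N=\sigma^{(k)}$ for $N_k\le N<N_{k+1}$. This sequence satisfies (A), and obeys the upper bound with rate $c^+$ on every $\Phi_l$.

Now let $\Phi$ be closed and $a<\inf_\Phi c^+$. The paths $\hat X^N$ are 2-Lipschitz, and the 2-Lipschitz paths in $\Phi$ form a compact set. By lower semicontinuity, this set is covered by finitely many balls $\Phi_l$ on which $c^+>a$. This proves the upper bound with rate $c^+$, and part (i) supplies the lower bound.

Finally, if $c^+=c$, then part (i) is the LDP. If $c^+\ne c$, use the first sequence above for even $N$ and the second for odd $N$. An LDP passes to subsequences and has a unique rate function, so none can hold. ∎

## 6. Proof of Proposition 5.2

Write $\phi=\phi^W$, and let $h(w)=-\sum w_{ij}\log w_{ij}\in[0,2\log n]$. Then
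$$
J(W)=\mathcal E-\int_0^Th(w_t)\,dt,\qquad\text{where }\ \mathcal E=-\int_0^T\sum_{i,j}w_{ij}(t)\log p_{ij}(\phi_t)\,dt<\infty. \tag{6}
$$
In particular, $p_{ij}(\phi_t)>0$ for almost every $t$ with $w_{ij}(t)>0$.

A *history* is a finite sequence of moves. We construct about $\exp(N\int h)$ histories with fluxes near $W$, each having probability at least $\exp(-N\mathcal E-o(N))$.

Fix an integer $m>n^2$ and put $m'=m+n^2$. Until the last step, limits are taken as $N\to\infty$ with $m$ fixed.

### 6.1 Rounding the flux

Let $x_{\min}$ be the least positive coordinate of $x$, and set
$$
M=N-\lceil2Nr_N/x_{\min}\rceil.
$$
Then $N-M\le3Nr_N/x_{\min}$, so $M/N\to1$. We will let $M$ *active* agents follow $W$ while the others stay idle.

Put $B=\lfloor MT/m\rfloor$ and $t_b=bm/M$. For $1\le b\le B$, call $I_b=[t_{b-1},t_b]$ the $b$th *block*. The nonnegative arrays
$$
\bar a^b=M\phi_{t_b},\qquad\bar q^b=M(W_{t_b}-W_{t_{b-1}})
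$$
satisfy $|\bar q^b|=m$ and solve the linear system
$$
\sum_ka^0_k=M,\qquad a^b=a^{b-1}+Dq^b\quad(1\le b\le B). \tag{7}
$$

These are the conservation equations of a network with nodes $(k,b)$. The variable $a^b_k$ is the flow from $(k,b)$ to $(k,b+1)$, with $a^0$ leaving a source and $a^B$ entering a sink. The variable $q^b_{ij}$ is the flow from $(i,b)$ to $(j,b)$.

A network flow polytope with integer supplies and integer bounds on its arcs has integer vertices (Hoffman and Kruskal (1956)). Bound each variable by the floor and the ceiling of its value in $(\bar a,\bar q)$, and write $(\bar a,\bar q)$ as a convex combination of vertices. We obtain a random nonnegative integer solution $(a,q)$ of (7) such that
$$
\text{each entry of }(a,q)\text{ is the floor or ceiling of that of }(\bar a,\bar q),\qquad\mathbb Eq=\bar q. \tag{8}
$$
The randomness serves only to select one good solution in Section 6.3.

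The idle agents are described by $v=Nx^N-a^0$. If $x_k>0$, then
$$
Nx^N_k-Mx_k\ge2Nr_N-N|x^N-x|\ge2.
$$
If $x_k=0$, then $a^0_k=0$. Hence $v\ge0$, $|v|=N-M$, and $v_k\ge1$ for every $k\in\operatorname{supp}(x^N)$.

### 6.2 Constructing histories

Block $b$ is assigned $q^b_{ij}$ copies of each move $(i,j)$, and so at most $m'$ moves in all. Call the block *regular* if $a^{b-1}_i\ge m'$ whenever $q^b_{ij}\ge1$ for some $j$. In a regular block, the active agents can make the assigned moves in any order.

In an irregular block we fix a single order. View $q^b$ as a directed multigraph on $\mathcal A$, and delete directed cycles, including loops, until none remain. This does not change $Dq^b$. Order the actions so that all remaining edges point forward, and make the moves in the order of their origins. At each action, all arrivals then precede all departures. Since $a^b\ge0$, an active agent is available for every move.

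Let $\mathcal H$ be the set of histories obtained by choosing an arbitrary order in each regular block and concatenating the blocks. These histories all have the same length.

Consider any of them at any stage of block $b$. Let $\tilde a$ be the current configuration of active agents, so that the state is $y=(v+\tilde a)/N$. For every $t\in I_b$ and every $k$,
$$
|\tilde a_k-M\phi_k(t)|\le m'+1+m\le2m'. \tag{9}
$$
It follows that $N|y-\phi_t|\le2(N-M)+2nm'$. Moreover, if $Ny_k\ge1$, then
$$
M\phi_k(t)\le Ny_k+2m'\le(2m'+1)Ny_k.
$$
This applies to every $k\in\operatorname{supp}(x^N)$, and to the origin of the next move. So there is a constant $C$, depending only on $m$, $n$, and $x$, with the following property for large $N$. Whenever a history in $\mathcal H$ makes move $(i,j)$ from state $y$ in block $b$,
$$
y\in U^N_C(\phi_t)\quad\text{and}\quad y_i\ge\phi_i(t)/C\qquad\text{for every }t\in I_b. \tag{10}
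$$

### 6.3 Probabilities of histories

Define the nonnegative measurable functions
$$
G^N_{ij}(t)=\max\{-\log p^N_{ij}(y):\ y\in U^N_C(\phi_t),\ y_i\ge\phi_i(t)/C\},
$$
with value zero if there is no such $y$.

For some $K\ge 1$ and all large $N$, the inequality in (P) holds at $z=\phi_t$ for almost every $t$ with $w_{ij}(t)>0$. This is immediate under the power bound. If $W$ is robust, it follows from (A) with $K=1$. For such $t$,
$$
G^N_{ij}(t)\le\log C+K\log2-K\log p_{ij}(\phi_t),\qquad\limsup_NG^N_{ij}(t)\le-\log p_{ij}(\phi_t),
$$
where the second inequality uses (A). By (6), the first bound is integrable against $w_{ij}(t)\,dt$. The reverse Fatou lemma therefore gives
$$
\limsup_N\int_0^T\sum_{i,j}G^N_{ij}(t)\,w_{ij}(t)\,dt\le\mathcal E. \tag{11}
$$

Set
$$
Y=\sum_{b,i,j}q^b_{ij}\inf_{t\in I_b}G^N_{ij}(t),\qquad\text{with }0\cdot\infty=0.
$$
By (10), each history in $\mathcal H$ has probability at least $e^{-Y}$. The infima do not depend on the rounding, so (8) and (11) yield
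$$
\mathbb EY\le M\int_0^T\sum_{i,j}G^N_{ij}w_{ij}\,dt\le N\mathcal E+o(N).
$$

Let $Z$ be the number of irregular blocks. If block $b$ is irregular, then for some $i$ and $j$ we have $q^b_{ij}\ge1$ and $M\phi_i\le2m'$ throughout $I_b$. Hence (8) gives $\mathbb EZ\le M\eta_N$, where
$$
\eta_N=\frac1N+\int_0^T\sum_{i,j}w_{ij}(t)\,\mathbf 1\{\phi_i(t)\le2m'/M\}\,dt.
$$
Since $w_{ij}=0$ almost everywhere on $\{\phi_i=0\}$, we have $\eta_N\to0$.

Thus $\mathbb E(Y+Z/\sqrt{\eta_N})\le N\mathcal E+o(N)$. Both terms are nonnegative, so for each $N$ we can fix a rounding with
$$
Y\le N\mathcal E+o(N)\qquad\text{and}\qquad Z=o(N). \tag{12}
$$

### 6.4 Counting histories

By the standard bound on type classes (Dembo and Zeitouni (1998), Lemma 2.1.8), the number of orders in a regular block is
$$
\frac{|q^b|!}{\prod q^b_{ij}!}\ge(|q^b|+1)^{-n^2}\exp\big(|q^b|\,h(q^b/|q^b|)\big).
$$
Since $|q^b-\bar q^b|\le n^2$ and $h$ is uniformly continuous, the logarithm of this number is at least $m\,h(\bar q^b/m)-m\beta_m$. Here $\beta_m\geq0$ depends only on $m$ and $n$, and tends to zero as $m\to\infty$.

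By concavity, $m\,h(\bar q^b/m)\ge M\int_{I_b}h(w_t)\,dt$. By (12), the irregular blocks and the interval $[t_B,T]$ have total length $o(1)$. Therefore
$$
\log\#\mathcal H\ge N\int_0^Th(w_t)\,dt-NT\beta_m-o(N).
$$
Distinct histories of equal length are disjoint events. So (6) and (12) give
$$
\mathbb P(\text{the chain begins with a history in }\mathcal H)\ge\exp\big(-NJ(W)-NT\beta_m-o(N)\big). \tag{13}
$$

It remains to locate $W^N$ on this event. Regard $W^N$ as defined for all $t\ge0$, and let $k_b$ be the number of moves made in the first $b$ blocks. Rounding and the deletion of cycles give
$$
|NW^N_{k_b/N}-MW_{t_b}|\le n^2B+m'Z.
$$
Hence $|W^N_{k_b/N}-W_{t_b}|\le n^2T/m+o(1)$, uniformly in $b$. Comparing the norms of these two matrices gives the same bound for $|k_b/N-t_b|$. Since fluxes are 1-Lipschitz,
$$
\|W^N-W\|\le2n^2T/m+o(1).
$$
For $m>2n^2T/\delta$ and large $N$, the event in (13) thus implies $\|W^N-W\|<\delta$. Letting $N\to\infty$ and then $m\to\infty$ proves (5). ∎

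## 7. Proof of Theorem 3.5(ii)

We construct a switch probability whose logarithm is integrable, but which vanishes at many points of infinitely many grids. Its zero set resembles the thin sets of Carleson (1952).

By hypothesis, for every $K$ we have $\varepsilon_N<\omega(1/N)^K$ for infinitely many $N$. Rescaling $\omega$ does not affect this property, so we may assume that $\omega(1)\le\frac12$. The function $\psi=-\log\omega$ is then positive and decreasing on $(0,1]$, and concavity of $\omega$ gives
$$
\psi(\lambda d)\le\psi(d)+\log(1/\lambda)\qquad(0<\lambda\le1). \tag{14}
$$
Thus $a_N=\psi(1/N)$ tends to infinity and is $O(\log N)$. For a nonempty finite set $E\subset[0,1]$, put
$$
\psi_E(u)=\psi(\operatorname{dist}(u,E)),\qquad S(E)=\int_0^1\psi_E(u)\,du<\infty.
$$

**Lemma 7.1.** *Let $E\subset(0,1)$ be a finite set of rationals containing $\frac12$.*

*(i) Fix $\eta>0$. Let $\ell=\eta/a_N$ and $E'=E\cup(\frac1N\mathbb Z\cap[\frac12,\frac12+\ell])$. Then $\limsup_NS(E')\le S(E)+2\eta$.*

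*(ii) As $P\to\infty$ through the primes, $\limsup\frac1P\sum_{j=0}^{P-1}\psi_E(j/P)\le S(E)$.*

*Proof.* (i) On $[\frac12,\frac12+2\ell]$ we have $\psi_{E'}(u)\le\psi_E(u)+\psi(\operatorname{dist}(u,\frac1N\mathbb Z))$. By (14), the last term has average at most $a_N+2$ over each grid cell. Its integral over this interval is therefore at most $(2\ell+2/N)(a_N+2)\to2\eta$.

Elsewhere, $\operatorname{dist}(u,E')\ge\frac12\operatorname{dist}(u,E)$. There $\psi_{E'}-\psi_E$ is at most $\log2$ and tends to zero almost everywhere, so its integral tends to zero.

(ii) For large primes $P$, each $j/P$ is at distance at least $P^{-2}$ from $E$, so each summand is $O(\log P)$. The function $\psi_E$ is nonnegative and is monotone on each of finitely many intervals. The average therefore exceeds the integral by at most $O(P^{-1}\log P)$. ∎

Start with $E_0=\{\frac12\}$ and $P_0=3$. Given $E_{k-1}$ and $P_{k-1}$, use the hypothesis and Lemma 7.1(i) to choose $N_k>P_{k-1}$ such that, with
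$$
\ell_k=2^{-k}/a_{N_k},\qquad E_k=E_{k-1}\cup\big(\tfrac1{N_k}\mathbb Z\cap[\tfrac12,\tfrac12+\ell_k]\big),
$$
we have
$$
\varepsilon_{N_k}\le e^{-4^ka_{N_k}},\qquad\frac2{N_k}\le\ell_k\le\frac1{4P_{k-1}},\qquad S(E_k)\le S(E_{k-1})+3\cdot2^{-k}.
$$
Then use Lemma 7.1(ii) to choose a prime $P_k>N_k$ with
$$
\frac1{P_k}\sum_{j<P_k}\psi_{E_k}(j/P_k)\le S(E_k)+1\le S(E_0)+4. \tag{15}
$$

Let $E=\bigcup_kE_k$, write $u=y_2$, and define
$$
\sigma_{12}=\omega(\operatorname{dist}(u,E)),\qquad\sigma_{11}=1-\sigma_{12},\qquad\sigma_{21}=\sigma_{22}=\tfrac12.
$$
Since $\omega$ is subadditive, $\omega_\sigma\le\omega$. The processes start at $u=0$.

First let $N=N_k$. To exceed $\frac34$, the chain must step up from each of at least $N\ell_k/2$ grid points in $E$. Each such step has conditional probability at most $\varepsilon_N$. A union bound over the set of periods in which these steps occur gives
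$$
\mathbb P(u_1>\tfrac34)\le2^N\varepsilon_N^{N\ell_k/2}\le\exp\big(N(\log2-2^{k-1})\big). \tag{16}
$$

Next let $N=P_k$. Grid points are at least $1/(2N)$ from $\frac12$, while the points of $E\setminus E_k$ are within $1/(4N)$ of $\frac12$. So $\operatorname{dist}(j/N,E)\ge\frac12\operatorname{dist}(j/N,E_k)$. By (14), for large $k$ we have $\sigma^N_{12}(j/N)\ge\frac14e^{-\psi_{E_k}(j/N)}$. Considering $N$ consecutive upward steps and using (15), we find
$$
\mathbb P(u_1=1)\ge\frac{N!}{N^N}\,4^{-N}e^{-N(S(E_0)+4)}\ge e^{-N(S(E_0)+7)}. \tag{17}
$$

Suppose that an LDP held with some rate $I$. By (17) and the upper bound, $I$ would be finite somewhere on the closed set $\{u_1=1\}$. The lower bound for the open set $\{u_1>\frac34\}$ would then contradict (16). ∎

## 8. Proofs for Section 4

*Proof of Theorem 4.1.* We indicate dependence on $s$ by a superscript. For an open set $\Phi\subseteq\mathcal C$, let $f(s)=\inf_\Phi c^s$ and $f^+(s)=\inf_\Phi c^{s,+}$. We claim that
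$$
\limsup_{s'\uparrow s}f^+(s')\le f(s). \tag{18}
$$

Take $W$ with $J^s(W)<\infty$ and $\phi=\phi^W\in\Phi$. For $\theta\in(0,1)$, let $W^\theta$ be the flux with derivative $(1-\theta)w+\theta\operatorname{diag}(x)$. Its path is $\phi^\theta=(1-\theta)\phi+\theta x$. For $s'<s$, choose $\theta=\theta(s')>0$, tending to zero as $s'\uparrow s$, so small that
$$
g_{ij}(\phi^\theta_t)-s'\ge g_{ij}(\phi_t)-s+\tfrac12(s-s')\qquad\text{for all }t\text{ and }i\ne j. \tag{19}
$$

The flux $W^\theta$ is robust for $\sigma^{s'}$. Indeed, for $i\ne j$ we have $g_{ij}(\phi_t)>s$ at almost every $t$ with $w_{ij}(t)>0$, so (19) bounds the factor $\rho_{ij}$ away from zero at these times. The factor $\mu_{ij}(\phi^\theta_t)$ equals $1$ or is at least $\theta x_j>0$. The diagonal entries are bounded away from zero by compactness.

To bound its cost, let $\kappa_0=\min_{i,y}\sigma^s_{ii}(y)>0$. For $i\ne j$, (19) gives $p^{s'}_{ij}(\phi^\theta_t)\ge(1-\theta)^2p^s_{ij}(\phi_t)$. Also $\sigma^{s'}_{ii}(\phi^\theta_t)/\sigma^s_{ii}(\phi_t)\to1$ uniformly in $t$. Hence there are numbers $\lambda=\lambda(s')\to1$ such that, entry by entry,
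$$
p^{s'}(\phi^\theta_t)\ge\lambda\big((1-\theta)\,p^s(\phi_t)+\theta\kappa_0\operatorname{diag}(x)\big).
$$
The log-sum inequality now yields
$$
J^{s'}(W^\theta)\le(1-\theta)J^s(W)-\theta T\log\kappa_0-T\log\lambda.
$$
Since $\phi^\theta\in\Phi$ for $s'$ near $s$, (4) and Lemma 3.1 give (18).

Suppose that $f(s)<q<f^+(s)$ for a rational $q$. By (18), $s$ is a point of the set $\{f^+>q\}$ that is isolated from the left in that set. Any subset of $\mathbb R$ has only countably many such points. So $f=f^+$ outside a countable set.

Apply this to each member of a countable base of $\mathcal C$. Lower semicontinuous functions with equal infima on all basic open sets are equal, so $c^{s,+}=c^s$ for all but countably many $s$. Theorem 3.6(i) completes the proof. ∎

*Proof of Proposition 4.2.* Let
$$
A=\frac13\begin{pmatrix}-7&5&2\\12&-12&0\\-5&7&-2\end{pmatrix},
$$
which has the interior equilibrium $x^*=(\frac13,\frac13,\frac13)$. With $d=y-x^*$, use the coordinates $\alpha=d_2-d_1$ and $\beta=d_3$. Up to $O(|d|^2)$, the gains from switching to actions 1, 2, and 3 are
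$$
2\alpha+\beta,\qquad-4\alpha,\qquad2\alpha-\beta.
$$
Switches to action 1 have directions $(-2,0)$ and $(-1,-1)$. Switches to action 2 have directions $(2,0)$ and $(1,-1)$. The move $(1,3)$ has direction $(1,1)$.

For small $\beta_0\le T/2$, consider the triangle
$$
Q=\{0<\beta\le\beta_0,\ -\tfrac34\beta\le\alpha\le\tfrac14\beta\}.
$$
The third gain is negative near every point of $Q$, so $\beta$ cannot increase there. Near the right edge, only switches to action 1 are possible, and they decrease $\alpha-\frac14\beta$. Near the left edge, only switches to action 2 are possible, and they increase $\alpha+\frac34\beta$.

A path of finite cost starting in $Q$ therefore stays in $Q$ until it reaches $x^*$. The path of a robust flux cannot reach $x^*$, because it cannot move in some neighborhood of $x^*$. Thus for $x\in Q$, $c^+$ is infinite on all paths that leave the closure of $Q$.

Now let $x$ satisfy $0<\beta<\beta_0$ and $-\frac38\beta<\alpha<-\frac18\beta$. Follow the segment from $x$ to $x^*$ using a constant mixture of the moves $(3,1)$ and $(3,2)$. Then use the move $(1,3)$ for time $\beta_0$, and then rest. Along both segments, the gains from the moves in use are at least a constant times $|d|$. The logarithm is integrable at zero, so this path has finite cost $c$. It leaves the closure of $Q$, so $c^+\ne c$.

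The equilibrium $x^*$ is nondegenerate, so it and the linearized gains vary continuously with $A$. All of the sign conditions used above are strict. The argument therefore applies to all nearby matrices, with coordinates centered at their equilibria. ∎

*Proof of Corollary 4.3.* The hypotheses do not involve $T$. By the Dawson–Gärtner theorem (Dembo and Zeitouni (1998), Theorem 4.6.1), $W^N$ satisfies the LDP on $[0,\infty)$ in the locally uniform topology, with rate $\int_0^\infty R(w_t\|p(\phi^W_t))\,dt$.

Let $\tau^N$ interpolate $\Pi(N\cdot)/N$ linearly between its jump times. By the classical LDP for Poisson paths, $\tau^N$ satisfies the LDP in the uniform topology on $[0,T]$. Its rate function has compact level sets, and equals $\int_0^T(\dot\tau\log\dot\tau-\dot\tau+1)\,dt$ on nondecreasing absolutely continuous paths starting at zero and infinity elsewhere.

The two processes are independent, and $(W,\tau)\mapsto V=W\circ\tau$ is continuous. So the contraction principle applies to $W^N\circ\tau^N$.

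To compute the rate, let $V_t=\int_0^tv$ with $v\ge0$, and let $\phi=x+DV$ stay in $X$. Then $V$ determines $\tau=|V|$ and determines $W$ on $[0,\tau_T]$. This flux can be continued at zero cost, since Proposition 5.1 implies that $\min J=0$ from every initial state. After a change of variables, the two costs sum to
$$
\int_0^T\Big(\sum_{i,j}v_{ij}\log\frac{v_{ij}}{\dot\tau\,p_{ij}(\phi_t)}+\dot\tau\log\dot\tau-\dot\tau+1\Big)dt.
$$
As $\dot\tau=\sum v_{ij}$ and $\sum p_{ij}=1$, this is the integral in the statement. Finally, $X^N_{\Pi(Nt)}$ is within $2r_N$ of $x+DW^N_{\tau^N_t}$ for all $t$, so a second contraction completes the proof. ∎
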